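\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dc}{\textup{dc}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Probabilistic nilpotence via escape from subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree of $k$-step nilpotence of a group measures how often $k+1$ random elements have trivial simple commutator. Martino, Tointon, Valiunas and Ventura proved that positivity of this degree forces the group to be virtually $k$-step nilpotent in two settings: finitely generated groups sampled by measures that detect index uniformly, and residually finite groups sampled through their finite quotients. We deduce both theorems, each in a few lines, from one elementary lemma about commutators of independent random elements. The first comes with an explicit bound on the index (Theorem~\ref{thm:fg}), and the second needs neither submultiplicativity nor Haar measure (Theorem~\ref{thm:rf}). The same lemma answers the question of those authors about compact groups (Theorem~\ref{thm:compact}).
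\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The proportion $\dc(G)$ of commuting pairs in a finite group $G$ is known as its \emph{degree of commutativity}. By a theorem of Peter Neumann, it can be large only if $G$ is close to abelian.

\begin{theorem}[P. M. Neumann {\cite[Theorem 1]{neumann}}]
A finite group $G$ with $\dc(G)\ge\alpha>0$ has normal subgroups $H\le\Gamma$ such that $\Gamma/H$ is abelian and both $|H|$ and $[G:\Gamma]$ are bounded in terms of $\alpha$.
\end{theorem}

This paper concerns longer commutators. Put $[x_1]=x_1$, $[x_1,x_2]=x_1^{-1}x_2^{-1}x_1x_2$ and $[x_1,\ldots,x_{i+1}]=[[x_1,\ldots,x_i],x_{i+1}]$. We fix $k\in\N$ throughout, and call a group \emph{$k$-step nilpotent} if it satisfies the law $[x_1,\ldots,x_{k+1}]=1$. For a probability measure $\mu$ on a group $G$ set
\[
\dc^k_\mu(G)=\Prob\big([x_1,\ldots,x_{k+1}]=1\big),
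\]
where the $x_i$ are independent with law $\mu$. We drop the subscript when $G$ is finite and $\mu$ is uniform. Finally, write $G(m)$ for the intersection of the kernels of all homomorphisms from $G$ to the symmetric group $\Sym(m)$.

\begin{theorem}[Shalev {\cite[Theorem 1.3]{shalev}}]\label{thm:shalev}
If $G$ is finite and $\dc^k(G)\ge\alpha>0$, then $G(m)$ is $k$-step nilpotent for $m=\lfloor(k+1)/\alpha\rfloor$.
\end{theorem}

On an infinite group one follows Antol\'in, Martino and Ventura \cite{amv} in replacing the uniform measure by a sequence $M=(\mu_n)_{n=1}^\infty$ of probability measures, and sets
\[
\dc^k_M(G)=\limsup_{n\to\infty}\dc^k_{\mu_n}(G).
\]
The appropriate hypothesis on $M$ was isolated by Tointon \cite{tointon}.

\begin{definition}[uniform detection of index]
Suppose that $\pi:(0,1]\to(0,1]$ is non-decreasing and tends to $0$ at $0$. The sequence $M$ \emph{detects index uniformly at rate $\pi$} if for each $\eta>0$ there is an $n_0$ such that $\mu_n(H)\le\pi(1/m)+\eta$ for all $n\ge n_0$, all $m\in\N$ and all subgroups $H$ of index at least $m$.
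\end{definition}

Our main purpose is to give a simpler proof of the first main theorem of Martino, Tointon, Valiunas and Ventura \cite{mtvv}. The last sentence of the statement below is an addition to their result.

\begin{theorem}[cf.\ {\cite[Theorem 1.5]{mtvv}}]\label{thm:fg}
Suppose that $G$ is generated by $r$ elements, that $M$ detects index uniformly on $G$ at rate $\pi$, and that $\dc^k_M(G)\ge\alpha>0$. Then some subgroup of index $O_{r,k,\pi,\alpha}(1)$ in $G$ is $k$-step nilpotent. Specifically, if $m\in\N$ satisfies $\pi(\frac1{m+1})<\frac{\alpha}{k+1}$, then $G(m)$ is $k$-step nilpotent and has index at most $(m!)^{(m!)^r}$.
\end{theorem}

For the steps of a lazy, symmetric, finitely supported generating random walk, and for F\o lner sequences, one may take $\pi(t)=t$ \cite[Theorems 1.11 \& 1.12]{tointon}. In these cases Theorem~\ref{thm:fg} allows $m=\lfloor(k+1)/\alpha\rfloor$, exactly as for finite groups.

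The proof in \cite[\S2]{mtvv} adapts an induction of Shalev, as does the later treatment by Amir, Blachar, Gerasimova and Kozma \cite[\S4]{abgk}. Each of its $k$ rounds applies Neumann's averaging argument along a subsequence of $M$, constructs a finite-index subgroup $\Gamma$, and transfers the measures to $G/C_G(\Gamma)$ with a smaller value of $\alpha$. The subgroups found in the various rounds are then pulled back and intersected.

Our proof has no averaging step, and never changes the group, the measure or $\alpha$. It rests on Lemma~\ref{lem:escape}, which concerns a normal subgroup $N$ that is not $k$-step nilpotent: if independent random elements are likely to escape each subgroup not containing $N$, then their commutator is likely to be non-trivial. Theorem~\ref{thm:fg} is the case $N=G(m)$.

The choice of $G(m)$ and the bound on its index are taken from Shalev \cite{shalev}. The proof of the lemma uses the iterated centralisers of $N$, which take the place of his successive quotients. Following a commutator down an ascending series is also the idea behind the classical gap bounds \cite{gustafson,erl}, and behind an argument of Palac\'in \cite[\S2]{palacin} using iterated FC-centres. What we add is the observation that, once $N$ is fixed in advance, this works for arbitrary independent variables, with no invariance and no common law. We prove the lemma and Theorem~\ref{thm:fg} in Section~\ref{sec:fg}.

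\bigskip\noindent\textsc{Residually finite groups.}
Because the variables may have different laws, the lemma also yields the second main theorem of \cite{mtvv}. This has no hypothesis of finite generation, and solved a problem of Shalev \cite[Problem 3.1]{shalev}. The case $k=1$ is due to L\'evai and Pyber \cite{lp}.

\begin{theorem}[{\cite[Theorem 1.19]{mtvv}}]\label{thm:rf}
Suppose that a family $\mathcal N$ of finite-index normal subgroups of a group $G$ has trivial intersection and is closed under finite intersections. If $\inf_{N\in\mathcal N}\dc^k(G/N)>0$, then $G$ is virtually $k$-step nilpotent.
\end{theorem}

The original proof combines the gap bound of \cite{erl} with the inequality $\dc^k(G)\le\dc^k(N)\,\dc^k(G/N)$ for finite groups, which is obtained in \cite[\S6]{mtvv} by studying walks on an auxiliary directed graph. Abdollahi and Soleimani Malekan \cite[\S2]{as2} saw that a gap bound on products of cosets can be used instead. They approach that bound by a separate induction through quotients. They then conclude, for profinite groups, either with a density theorem for Haar measure or by bounding the lengths of certain normal series. We use their idea of a gap on cosets, but for us the gap is just Lemma~\ref{lem:escape} with $\eps=\frac12$, and it suffices to compare two finite quotients. We prove Theorem~\ref{thm:rf} in Section~\ref{sec:rf}.

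Although we have no need of the submultiplicativity inequality, we record a short proof of it in Appendix~\ref{app}. The results of \cite{mtvv} on independence of the sampling method are separate from these theorems, and we do not revisit them.

\bigskip\noindent\textsc{Compact groups.}
A third application of the lemma answers \cite[Question 1.20]{mtvv}.

\begin{theorem}\label{thm:compact}
If $G$ is a compact Hausdorff group and the solutions of $[x_1,\ldots,x_{k+1}]=1$ form a set of positive Haar measure in $G^{k+1}$, then $G$ has an open normal $k$-step nilpotent subgroup.
\end{theorem}

Hofmann and Russo \cite{hr} proved this for $k=1$, and Abdollahi and Soleimani Malekan \cite{as1} for $k=2$. For general $k$, Theorem~\ref{thm:rf} covers profinite groups, and \cite{as2} contains further partial results, including the Lie case (credited there to Cornulier). As far as we know, the full statement is new for $k\ge3$. We prove it in Section~\ref{sec:compact}.

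\section{Finitely generated groups}\label{sec:fg}

This section contains the whole proof of Theorem~\ref{thm:fg}.

\begin{lemma}\label{lem:escape}
Let $N$ be a normal subgroup of a countable group $G$, and let $\eps\in[0,1]$. Let $x_1,\ldots,x_{k+1}$ be independent random elements of $G$ such that $\Prob(x_i\in H)\le\eps$ for every $i$ and every subgroup $H$ not containing $N$. If $N$ is not $k$-step nilpotent, then
\[
\Prob\big([x_1,\ldots,x_{k+1}]\ne1\big)\ge(1-\eps)^{k+1}.
\]
\end{lemma}

\begin{proof}
Define
\[
Z_0=\{1\},\qquad Z_{j+1}=\{g\in G:[g,y]\in Z_j\text{ for all }y\in N\}.
\]
These are normal subgroups of $G$, since $Z_{j+1}$ is the preimage of the centraliser of the normal subgroup $NZ_j/Z_j$ of $G/Z_j$. Write $c_i=[x_1,\ldots,x_i]$, and let $E_i$ be the event that $c_i\notin Z_{k+1-i}$.

The subgroup $Z_k$ does not contain $N$, as otherwise $[y_1,\ldots,y_{k+1}]\in Z_0$ for all $y_1,\ldots,y_{k+1}\in N$. Hence $\Prob(E_1)\ge1-\eps$. Now let $i\le k$, and fix values of $x_1,\ldots,x_i$ for which $E_i$ holds. The set
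\[
H=\{x\in G:[c_i,x]\in Z_{k-i}\}
\]
is a subgroup, namely the centraliser of $c_i$ modulo $Z_{k-i}$. The event $E_i$ says that $H$ does not contain $N$, and $E_{i+1}$ says that $x_{i+1}\notin H$. By independence, $\Prob(E_{i+1})\ge(1-\eps)\Prob(E_i)$. Thus $\Prob(c_{k+1}\ne1)=\Prob(E_{k+1})\ge(1-\eps)^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
Since $\pi$ tends to $0$ at $0$, an integer $m$ as in the statement can be chosen in terms of $k$, $\pi$ and $\alpha$ alone. Put $N=G(m)$. There are at most $(m!)^r$ homomorphisms $G\to\Sym(m)$, so $[G:N]\le(m!)^{(m!)^r}$.

Fix $\eps$ with $\pi(\frac1{m+1})<\eps<\frac\alpha{k+1}$. Every subgroup of index at most $m$ contains $N$, as the action on its cosets shows. Hence, for all large $n$, every subgroup $H$ not containing $N$ has $\mu_n(H)\le\eps$. If $N$ were not $k$-step nilpotent, Lemma~\ref{lem:escape} would give
\[
\dc^k_M(G)\le1-(1-\eps)^{k+1}\le(k+1)\eps<\alpha,
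\]
contrary to hypothesis.
\end{proof}

\begin{remark*}
The converse is immediate whenever $\mu_n(H)\to1/[G:H]$ for all subgroups $H$, as is the case for the random walks and F\o lner sequences mentioned in the introduction. Indeed, a $k$-step nilpotent subgroup of finite index $d$ then gives $\dc^k_M(G)\ge d^{-(k+1)}$.
\end{remark*}

\section{Residually finite groups}\label{sec:rf}

Here we apply Lemma~\ref{lem:escape} to variables that are uniformly distributed on cosets.

\begin{proof}[Proof of Theorem~\ref{thm:rf}]
Let $\beta>0$ be the infimum in the statement, and put $\theta=1-2^{-(k+1)}$. Choose $N\in\mathcal N$ with $\theta\,\dc^k(G/N)<\beta$. We claim that $N$ is $k$-step nilpotent. If not, some simple commutator of $k+1$ elements of $N$ is non-trivial, and so lies outside some member of $\mathcal N$. Intersecting that member with $N$ gives $L\in\mathcal N$ such that $L\le N$ and $K=N/L$ is not $k$-step nilpotent.

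Take $x_1,\ldots,x_{k+1}$ independent and uniform in the finite group $G/L$, and condition on the cosets $x_iK$. The $x_i$ remain independent, and each is uniform on its coset. A subgroup $H$ not containing $K$ occupies at most half of any coset of $K$, since the intersection is either empty or a coset of the proper subgroup $H\cap K$ of $K$. By Lemma~\ref{lem:escape} with $\eps=\frac12$, the conditional probability that $[x_1,\ldots,x_{k+1}]=1$ is at most $\theta$. Moreover, it is zero unless the cosets have trivial commutator in $(G/L)/K\cong G/N$. Therefore
\[
\dc^k(G/L)\le\theta\,\dc^k(G/N)<\beta,
\]
which contradicts the definition of $\beta$.
\end{proof}

\section{Compact groups}\label{sec:compact}

In this section $G$ is a compact Hausdorff group, and $\mu$ denotes normalised Haar measure on $G$ or on $G^{k+1}$. A \emph{box} is a product $A_1\times\cdots\times A_{k+1}$ of Borel subsets of $G$.

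Lemma~\ref{lem:escape} remains true for such a group when $(x_1,\ldots,x_{k+1})$ is distributed according to $\mu$ conditioned on a box of positive measure, and its hypothesis is then needed only for closed $H$. The proof is unchanged. The subgroups $Z_j$ and $H$ occurring in it are closed, the events $E_i$ are open, and fixing $x_1,\ldots,x_i$ is justified by Fubini's theorem for products of Radon measures, which applies to all bounded Borel functions \cite[\S7.4]{folland}.

To find a suitable $N$ we use the classical argument of Steinhaus and Weil.

\begin{lemma}\label{lem:steinhaus}
For each Borel set $A\subset G$ with $\mu(A)>0$ there is an open normal subgroup $N_A$ such that $\mu(H\cap A)\le\frac23\mu(A)$ for every closed subgroup $H$ not containing $N_A$.
\end{lemma}

\begin{proof}
By regularity there are a compact set $C$ and an open set $U$ with $C\subset A\subset U$ and $\mu(U\setminus C)\le\frac13\mu(A)$. Choose an open neighbourhood $V$ of $1$ with $VC\subset U$. For $v\in V$ we have $vA\setminus A\subset v(A\setminus C)\cup(U\setminus A)$, and so $\mu(A\cup vA)\le\frac43\mu(A)$.

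The subgroup $\langle V\rangle$ is open, hence of finite index, so the intersection $N_A$ of its conjugates is open and normal. A closed subgroup $H$ not containing $N_A$ omits some $v\in V$. Then $H\cap A$ and $v(H\cap A)$ are disjoint subsets of $A\cup vA$ of equal measure, whence $\mu(H\cap A)\le\frac23\mu(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $S\subset G^{k+1}$ be the compact set of solutions, and put $\theta=1-3^{-(k+1)}$. Since $\mu(S)>0$, there is an open set $W\supset S$ with $\theta\mu(W)<\mu(S)$. Cover $S$ by finitely many open boxes contained in $W$, and partition their union into finitely many disjoint boxes. One of these, say $B=A_1\times\cdots\times A_{k+1}$, must satisfy
\begin{equation}\label{eq:box}
\mu(S\cap B)>\theta\mu(B).
\end{equation}
In particular, each $A_i$ has positive measure. Let $N$ be the open normal subgroup $\bigcap_iN_{A_i}$, and sample $(x_1,\ldots,x_{k+1})$ from $\mu$ conditioned on $B$. The $x_i$ are independent, and Lemma~\ref{lem:steinhaus} gives $\Prob(x_i\in H)\le\frac23$ for every closed subgroup $H$ not containing $N$. If $N$ were not $k$-step nilpotent, Lemma~\ref{lem:escape} would give $\mu(B\setminus S)\ge3^{-(k+1)}\mu(B)$, contradicting \eqref{eq:box}.
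\end{proof}

\appendix
\section{Submultiplicativity via positive-definite functions}\label{app}

The following inequality, due to Gallagher \cite{gallagher} when $k=1$, is not used elsewhere in this paper.

\begin{theorem}[{\cite[Theorem 1.21]{mtvv}}]
For every normal subgroup $N$ of a finite group $G$ we have $\dc^k(G)\le\dc^k(N)\,\dc^k(G/N)$.
\end{theorem}

As in \cite[\S6]{mtvv}, we replace cosets of $N$ by $N$ itself one variable at a time, and rely on the identity $[ab,g]=[a,g]^b[b,g]$. Positive definiteness replaces the graph used there.

\begin{proof}
Call $\varphi:G\to\mathbb R$ \emph{positive definite} if the matrix $(\varphi(ab^{-1}))_{a,b\in G}$ is symmetric and positive semidefinite. For $x\in G$, the associated quadratic form takes the value $2|N|^2(\E_{y\in N}\varphi(y)-\E_{y\in xN}\varphi(y))$ at the vector $1_N-1_{xN}$. Every positive-definite $\varphi$ therefore satisfies
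\begin{equation}\label{eq:coset}
\E_{y\in xN}\,\varphi(y)\le\E_{y\in N}\,\varphi(y).
\end{equation}
If $\psi$ is a positive-definite class function and $g\in G$, then $y\mapsto\psi([y,g])$ is again positive definite, because the commutator identity above gives
\[
\psi([ab^{-1},g])=\psi\big([a,g][b,g]^{-1}\big).
\]

Put $\psi_0=1_{\{1\}}$ and $\psi_{j+1}(g)=\E_{y\in N}\,\psi_j([g,y])$. By the last observation, the normality of $N$ and induction, each $\psi_j$ is a positive-definite class function. Hence $y\mapsto\psi_j([g,y])=\psi_j([y,g])$ is positive definite, and \eqref{eq:coset} gives
\[
\E_{y\in xN}\,\psi_j([g,y])\le\psi_{j+1}(g)\qquad(g,x\in G).
\]
Consequently, if $x_1,\ldots,x_{k+1}$ are independent and uniform on given cosets of $N$, then
\[
\E\,\psi_0([x_1,\ldots,x_{k+1}])\le\E\,\psi_1([x_1,\ldots,x_k])\le\cdots\le\E\,\psi_k(x_1)\le\E_{y\in N}\,\psi_k(y)=\dc^k(N).
\]
The left-hand side is the probability that $[x_1,\ldots,x_{k+1}]=1$, and it vanishes unless the given cosets have trivial commutator in $G/N$. Averaging over the cosets proves the theorem.
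\end{proof}

\end{document}
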